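\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\UC}{\partial\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathfrak U}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\T}{\mathrm T}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\di}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Parametric representation and boundary fixed points]{Parametric representation of univalent functions with arbitrary sets of boundary fixed points}
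\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gumenyuk proved that the univalent self-maps of the unit disk with a prescribed finite set $F$ of boundary regular fixed points, with or without a prescribed Denjoy--Wolff point, form the reachable set of a Loewner--Kufarev system whose controls range over a convex cone. We remove all restrictions on $F$. The proof rests on two more general results. First, every univalent self-map is reached from the identity by a continuous evolution that keeps its Denjoy--Wolff point and all its boundary fixed points, regular or not. Second, a semigroup that is relatively closed among the maps with given boundary regular fixed points has a Loewner-type representation exactly when each of its elements is reached by a continuous evolution inside it. Examples show that regularity cannot be dropped from the representation theorem, and that a closed contractible semigroup may have no such representation.
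\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Univalence is destroyed by linear operations but preserved by composition. Loewner's parametric method \cite{Loewner} uses the second fact to make up for the first. It describes a semigroup $\Sg$ of univalent self-maps of the unit disk $\D$ by the flows of the equation
\begin{equation}\label{ODE}
\frac{\di w}{\di t}=G(w,t),
\end{equation}
where $G(\cdot,t)$ generates a one-parameter semigroup in $\Sg$ and the controls $G$ form a convex cone. When this is possible, $\Sg$ is said to admit \emph{Loewner-type parametric representation}, see Definition~\ref{LPR}.

Let $\U$ be the semigroup of all univalent self-maps of $\D$, with the topology of locally uniform convergence. For $\tau\in\overline\D$, let $\U_\tau$ consist of the identity $\id$ and the maps whose Denjoy--Wolff point is $\tau$. For $F\subset\UC$, let $\U[F]$ consist of the maps that have a boundary regular fixed point at every point of $F$, and put $\U_\tau[F]:=\U_\tau\cap\U[F]$ for $\tau\notin F$. All our semigroups contain $\id$.

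Goryainov \cite{Gor} obtained the representation of $\U_0[\{1\}]$. Gumenyuk \cite[Theorem~1]{Gu1} obtained it for $\U_\tau[F]$ with $\tau\in\D$ and $F$ finite, for $\U_\tau[F]$ with $\tau\in\UC$ and at most two points in $F$, and for $\U[F]$ with at most three points in $F$. He settled the remaining finite sets in \cite{Gu2}. An explicit differential equation for finite $F$ was then given by Contreras, D\'\i az-Madrigal and Gumenyuk \cite[Sect.~7]{CDG}. To our knowledge, nothing has been proved for infinite sets. Our main result covers all of them.

\begin{theorem}\label{T1}
Let $F$ be any subset of $\UC$ and let $\tau\in\overline\D\setminus F$. Then $\U[F]$ and $\U_\tau[F]$ admit Loewner-type parametric representation.
\end{theorem}

These semigroups are non-trivial precisely when $F$ is at most countable; $F$ may be dense in $\UC$. The equation takes the following form.

\begin{corollary}\label{C1}
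Let $F\ne\emptyset$ be at most countable and $\tau\in\overline\D\setminus F$. A map $\varphi$ belongs to $\U_\tau[F]\setminus\{\id\}$ if and only if $\varphi(z)=w_z(1)$, where
\[
\frac{\di w_z}{\di t}=\frac{(\tau-w_z)(1-\overline\tau w_z)}{q(w_z,t)},\quad w_z(0)=z,\qquad
q(z,t)=i\beta_t+\int_{\UC}\frac{\zeta+z}{\zeta-z}\,\di\mu_t(\zeta),
\]
with $\beta_t\in\R$ and finite positive measures $\mu_t$ such that $q$ is measurable in $t$ and $\int_0^1\di t/\mu_t(\{\sigma\})<\infty$ for all $\sigma\in F$. In this case
\[
\log\varphi'(\sigma)=\frac{|\sigma-\tau|^2}{2}\int_0^1\frac{\di t}{\mu_t(\{\sigma\})},\qquad\sigma\in F.
\]
\end{corollary}

Theorem~\ref{T1} follows from two more general statements. A \emph{continuous chain} is a family $(\varphi_{s,t})_{0\le s\le t\le1}\subset\U$, continuous in $(s,t)$, such that $\varphi_{s,s}=\id$ and $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$. Its \emph{end} is $\varphi_{0,1}$. Such families are studied in \cite{HHY}. An \emph{evolution family} is in addition absolutely continuous in time, see Sect.~\ref{SSev}.

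\begin{theorem}\label{T2}
Let $\tau\in\overline\D$ and $\varphi\in\U_\tau\setminus\{\id\}$.
\begin{itemize}
\item[(i)] $\varphi$ is the end of a continuous chain $(\varphi_{s,t})\subset\U_\tau$ such that every boundary fixed point of $\varphi$ is a boundary fixed point of all the maps $\varphi_{s,t}$. Those which are regular for $\varphi$ are regular for all $\varphi_{s,t}$.
\item[(ii)] If $\varphi$ has a boundary regular fixed point $\sigma\ne\tau$, this chain can be chosen to be an evolution family with $\varphi_{0,t}'(\sigma)=\varphi'(\sigma)^t$.
\end{itemize}
\end{theorem}

Here the set of fixed points may be uncountable: every $G_\delta$ subset of $\UC$ of logarithmic capacity zero occurs \cite[Theorem~1.2]{BCD2}.

The second statement concerns a question raised in \cite[Sects.~1 and~6]{Gu1}: which semigroups admit Loewner-type representation? It was suggested there that univalence should essentially suffice, subject to some unspecified topological condition. For closed semigroups, and more generally for relatively closed ones, we find the exact condition.

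\begin{theorem}\label{T3}
Let $F\subset\UC$ be any set, possibly empty, and let $\Sg$ be a relatively closed subsemigroup of $\U[F]$. Then $\Sg$ admits Loewner-type parametric representation if and only if every element of $\Sg$ is the end of a continuous chain in $\Sg$.
\end{theorem}

Call $\varphi\in\Sg\setminus\{\id\}$ \emph{irreducible} if it is not a composition of two elements of $\Sg\setminus\{\id\}$.

\begin{corollary}\label{C2}
Let $F\neq\emptyset$ and $\tau\in\overline\D\setminus F$. A relatively closed subsemigroup of $\U_\tau[F]$ admits Loewner-type parametric representation if and only if it has no irreducible elements.
\end{corollary}

One would like to replace the condition in Theorem~\ref{T3} by ordinary connectedness, and to delete the word ``regular'' from Theorem~\ref{T1} and the hypothesis from Theorem~\ref{T2}(ii). None of this is possible.

\begin{theorem}\label{T4}
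\begin{itemize}
\item[(a)] The closed contractible semigroup $\{\varphi\in\U:\varphi(0)=\varphi''(0)=0,\ \varphi'(0)>0\}$ admits no Loewner-type parametric representation.
\item[(b)] There is a countable compact set $F\subset\UC$ for which the semigroup $\{\varphi\in\U_0:\lim_{z\to\sigma}\varphi(z)=\sigma\text{ for all }\sigma\in F\}$ admits no Loewner-type parametric representation.
\item[(c)] There is $\varphi\in\U_0$ with a boundary fixed point at $1$ which is not the end of any evolution family whose elements fix $0$ and $1$.
\end{itemize}
\end{theorem}

Several ideas are borrowed. The cube of domains in Lemma~\ref{Lint}, and the use of Loewner's Lemma on it, come from \cite[Sect.~5]{Gu1}. We replace the elimination of parameters performed there by Brouwer's theorem, and we reduce a boundary Denjoy--Wolff point to an interior one by a perturbation. Thus the main theorems of \cite{Gu1,Gu2} are not used. The passage from factorizations to chains is the argument of Koch's arc theorem \cite{Koch}. The tangent cone and its edge are taken from the theory of Lie semigroups \cite{HHL}, and the product formula was combined with Julia's Lemma in \cite[Sect.~3]{BCDG}.

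Sect.~\ref{Sprel} collects known facts. Theorem~\ref{T3} is proved in Sect.~\ref{Sref}, Theorems~\ref{T1} and~\ref{T2} and the corollaries in Sect.~\ref{Smain}, and Theorem~\ref{T4} in Sect.~\ref{Sex}. Sect.~\ref{Sopen} states a remaining question.

\section{Preliminaries}\label{Sprel}

\subsection{Fixed and contact points}
For $\sigma\in\UC$, the symbols $\varphi(\sigma)$ and $\varphi'(\sigma)$ denote the angular limit and the angular derivative. We call $\sigma$ a \emph{contact point} if $\varphi(\sigma)\in\UC$, and a \emph{boundary fixed point} if $\varphi(\sigma)=\sigma$. Such a point is \emph{regular} if $\varphi'(\sigma)$ is finite. At a boundary regular fixed point we have $\varphi'(\sigma)>0$ and we write $\lambda_\sigma(\varphi):=\log\varphi'(\sigma)$. The \emph{Denjoy--Wolff point} of $\varphi\ne\id$ is its unique fixed point $\tau\in\overline\D$ with $|\varphi'(\tau)|\le1$.

Put $B_\tau(z):=|1-\overline\tau z|^2/(1-|z|^2)$. The first three facts below are standard consequences of the lemmas of Schwarz and Julia.

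\begin{itemize}
\item[(P1)] A map $\varphi\in\U$ lies in $\U_\tau$ if and only if $B_\tau\circ\varphi\le B_\tau$. In particular, $\U_\tau$ is a closed subsemigroup of $\U$. If equality holds at a point of $\D\setminus\{\tau\}$, then $\varphi$ is the identity or an automorphism whose only fixed point in $\overline\D$ is $\tau$.
\item[(P2)] A point $\sigma$ is a regular contact point of $f\circ g$ if and only if $\sigma$ is one for $g$ and $g(\sigma)$ is one for $f$. The chain rule then holds. See \cite[Lemma~5.1]{Gu1}.
\item[(P3)] If $\varphi_n\in\U[\{\sigma\}]$, $\varphi_n\to\varphi\in\U$ and $\liminf\lambda_\sigma(\varphi_n)<+\infty$, then $\varphi\in\U[\{\sigma\}]$ and $\lambda_\sigma(\varphi)\le\liminf\lambda_\sigma(\varphi_n)$.
\item[(P4)] A map $\varphi\neq\id$ has at most countably many boundary regular fixed points, see \cite[Sect.~3]{Gu1}.
\item[(P5)] If $f_n,g_n\in\U$, $g_n\to g\in\U$ and $f_n\circ g_n\to\varphi\in\U$, then $f_n\to f\in\U$ and $f\circ g=\varphi$. This follows from the theorems of Montel and Hurwitz and the identity principle.
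\end{itemize}

Along a continuous chain in $\U[\{\sigma\}]$, the function $\lambda_\sigma(\varphi_{s,t})$ is continuous. Indeed, $\lambda_\sigma(\varphi_{0,t})$ and $\lambda_\sigma(\varphi_{t,1})$ are lower semicontinuous by (P3), and their sum is constant.

\subsection{Generators and evolution families}\label{SSev}
We write $(\phi^G_t)$ for the one-parameter semigroup with generator $G$, and $\T\Sg$ for the set of generators $G$ with $(\phi_t^G)\subset\Sg$. We use the following facts, see \cite{Sh}. The closed convex cone $\T\U$ consists of the functions $a-\overline az^2-zp(z)$ with $a\in\C$ and $\Re p\ge0$. Hence, for compact $K\subset\D$,
\begin{equation}\label{growth}
\max_K|G|\le C_K\big(|G(0)|+|G'(0)|\big),\qquad G\in\T\U.
\end{equation}
The cone $\T\U_\tau$ consists of the functions $(\tau-z)(1-\overline\tau z)p(z)$ with $\Re p\ge0$. For every $\psi\in\U$ we have $\psi-\id\in\T\U$. If $\psi_n\in\U$, $h_n\to0^+$ and $(\psi_n-\id)/h_n\to G$, then by the convergence of Euler's method
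\begin{equation}\label{euler}
\psi_n^{\circ\lfloor t/h_n\rfloor}\to\phi^G_t,\qquad t\ge0.
\end{equation}

A \emph{Herglotz vector field} is a function $G(z,t)$ on $\D\times[0,\infty)$ which is measurable in $t$, belongs to $\T\U$ for a.e.\ $t$, and for which $\max_K|G(\cdot,t)|$ is locally integrable for each compact $K\subset\D$. An \emph{evolution family} is a family $(\varphi_{s,t})_{0\le s\le t}$ of holomorphic self-maps of $\D$ with the two algebraic properties of a chain, such that for each $z$ and $T$ there is $k\in L^1[0,T]$ with
\[
|\varphi_{s,t}(z)-\varphi_{s,u}(z)|\le\int_u^tk(\xi)\,\di\xi,\qquad 0\le s\le u\le t\le T.
\]
By \cite{BCD1}, evolution families are exactly the flows of \eqref{ODE} with Herglotz vector fields $G$. They lie in $\U$ and are continuous in $(s,t)$. We identify a family given for $t\le1$ with its extension by $G=0$ for $t>1$.

\begin{definition}[\cite{Gu1}]\label{LPR}
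A semigroup $\Sg\subset\U$ \emph{admits Loewner-type parametric representation} if some convex cone $\mathcal M$ of Herglotz vector fields satisfies:
\begin{itemize}
\item[LPR1.] if $G\in\mathcal M$, then $G(\cdot,t)\in\T\Sg$ for a.e.\ $t$;
\item[LPR2.] the evolution family of each $G\in\mathcal M$ lies in $\Sg$;
\item[LPR3.] each element of $\Sg$ belongs to the evolution family of some $G\in\mathcal M$.
\end{itemize}
\end{definition}

\begin{result}[{see \cite[Ch.~6]{Pom}}]\label{TA}
Every $\varphi\in\U_0$ with $\varphi'(0)>0$ is the end of an evolution family in $\U_0$.
\end{result}

\begin{result}[{\cite[Theorem~1]{CDP2}, \cite[Theorems~1.1 and~1.2]{BCDG}}]\label{TB}
Let $\sigma\in\UC$.
\begin{itemize}
\item[(a)] A generator $G$ lies in $\T\U[\{\sigma\}]$ if and only if $G'(\sigma):=\angle\lim_{z\to\sigma}G(z)/(z-\sigma)$ exists finitely. Then $\lambda_\sigma(\phi_t^G)=tG'(\sigma)$.
\item[(b)] If an evolution family with field $G$ lies in $\U[\{\sigma\}]$, then $G'(\sigma,t)$ exists for a.e.\ $t$, is locally integrable, and $\lambda_\sigma(\varphi_{s,t})=\int_s^tG'(\sigma,u)\,\di u$.
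\item[(c)] Every $\varphi\in\U[\{\sigma\}]$ is the end of an evolution family in $\U[\{\sigma\}]$ with $\lambda_\sigma(\varphi_{0,t})=t\lambda_\sigma(\varphi)$.
\end{itemize}
\end{result}

\begin{result}[{\cite[Theorem~3]{Gu1}}]\label{TC}
A continuous chain in $\U_\tau[\{\sigma\}]$, $\sigma\ne\tau$, is an evolution family if $t\mapsto\varphi_{0,t}'(\sigma)$ is absolutely continuous.
\end{result}

\section{Reformulation of the problem via continuous chains}\label{Sref}

In this section $\Sg$ is a relatively closed subsemigroup of $\U[F]$. By (P4) we may assume that $F$ is at most countable. By (P3),
\begin{equation}\label{closed}
\psi_n\in\Sg,\quad\psi_n\to\psi\in\U,\quad\sup_n\lambda_\sigma(\psi_n)<\infty\ \text{ for all }\sigma\in F
\quad\Longrightarrow\quad\psi\in\Sg.
\end{equation}
In the real Fr\'echet space $X:=\Hol(\D,\C)\times\R^F$ put
\begin{gather*}
W:=\{(G,c):G\in\T\Sg,\ c_\sigma\ge G'(\sigma)\text{ for all }\sigma\in F\},\\
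\delta(\psi):=\big(\psi-\id,(\lambda_\sigma(\psi))_{\sigma\in F}\big),\qquad\psi\in\Sg.
\end{gather*}

\begin{lemma}\label{Lcone}
If $\psi_n\in\Sg$, $h_n\to0^+$ and $\delta(\psi_n)/h_n\to x$, then $x\in W$. Moreover, $W$ is a closed convex cone.
\end{lemma}

\begin{proof}
Let $x=(G,c)$. The values of $\lambda_\sigma$ at the iterates in \eqref{euler} tend to $tc_\sigma$. By \eqref{closed}, (P3) and Theorem~\ref{TB}(a), we get $\phi_t^G\in\Sg$ and $G'(\sigma)\le c_\sigma$.

Applying this to $\phi^{G_1}_h\circ\phi^{G_2}_h$ as $h\to0$ shows that $W+W\subset W$. If $W\ni(G_n,c_n)\to(G,c)$, then $\phi_t^{G_n}\to\phi_t^G$ and $\lambda_\sigma(\phi_t^{G_n})\le tc_{n,\sigma}$. So \eqref{closed} and (P3) give $(G,c)\in W$.
\end{proof}

Let $\mathcal M_\Sg$ be the set of Herglotz vector fields $G$ such that $G(\cdot,t)\in\T\Sg$ for a.e.\ $t$ and $G'(\sigma,\cdot)$ is locally integrable for every $\sigma\in F$. By Lemma~\ref{Lcone}, it is a convex cone.

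\begin{lemma}\label{Lfield}
An evolution family lies in $\Sg$ if and only if its vector field belongs to $\mathcal M_\Sg$.
\end{lemma}

In particular, LPR2 implies LPR1 for the semigroups considered here. This implication was conjectured in \cite[Sect.~2.2]{Gu1}.

\begin{proof}
Let the family lie in $\Sg$. By Theorem~\ref{TB}(b), the functions $G'(\sigma,\cdot)$ are locally integrable. Almost every $t$ is a Lebesgue point of all these functions and of $u\mapsto G(\cdot,u)\in C(K)$ for all compact $K\subset\D$. For such $t$, the integral form of \eqref{ODE} gives
\[
\delta(\varphi_{t,t+h})/h\to\big(G(\cdot,t),(G'(\sigma,t))_\sigma\big)\quad\text{as }h\to0^+.
\]
Hence $G(\cdot,t)\in\T\Sg$ by Lemma~\ref{Lcone}.

Conversely, let $G\in\mathcal M_\Sg$ and $s<t$. Divide $[s,t]$ into $n$ equal intervals, and let $G_n$ be obtained by replacing $G$ with its time average on each of them. Since $W$ is closed and convex, the averages of $\big(G(\cdot,u),(G'(\sigma,u))_\sigma\big)$ lie in $W$. So the flow map $\psi_n$ of $G_n$ from time $s$ to time $t$ is a composition of $n$ elements of $\Sg$, and $\lambda_\sigma(\psi_n)\le\int_s^tG'(\sigma,u)\,\di u$. For every compact $K$ we have $G_n\to G$ in $L^1([s,t];C(K))$. Gronwall's inequality gives $\psi_n\to\varphi_{s,t}$, and \eqref{closed} gives $\varphi_{s,t}\in\Sg$.
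\end{proof}

A continuous chain may oscillate wildly along the groups of automorphisms contained in $\Sg$. The proof of the next lemma shows that this is the only obstacle to absolute continuity.

\begin{lemma}\label{Lrect}
Let $F$ be finite. The end of a continuous chain $(\varphi_{s,t})\subset\Sg$ is also the end of an evolution family in $\Sg$. If $\Sg$ contains no non-trivial one-parameter group, this family can be chosen to consist of maps of the given chain.
\end{lemma}

\begin{proof}
\emph{Step 1: a positive functional.} Put $\|(G,c)\|:=|G(0)|+|G'(0)|+\sum_\sigma|c_\sigma|$. By \eqref{growth}, the set
\[
\Sigma:=\{x\in\T\U\times\R^F:\|x\|=1\}
\]
is compact. Also $\delta(\psi)/\|\delta(\psi)\|\in\Sigma$ for all $\psi\in\Sg\setminus\{\id\}$.

Consider the subspace $H:=W\cap(-W)$. If $e=(G,c)\in H$, then $G$ generates a one-parameter group in $\Sg$ and $c_\sigma=G'(\sigma)$. Hence $\dim H\le3$. Write $\exp e:=\phi_1^G$, and fix a continuous linear projection $\Pi:X\to H$.

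The closed convex cone $W_0:=W\cap\ker\Pi$ contains no line. By the Hahn--Banach theorem, for each $x\in W_0\cap\Sigma$ there is a continuous linear functional which is non-negative on $W_0$ and positive at $x$. By compactness, a suitable finite sum $L$ of such functionals satisfies $L\ge2$ on $W_0\cap\Sigma$.

\emph{Step 2: an estimate.} We claim that there is a neighbourhood $V$ of $0$ in $X$ such that
\begin{equation}\label{key}
\|\delta(\psi)\|\le L\delta(\psi\circ g)-L\delta(g)
\end{equation}
whenever $g,\psi\in\Sg$, $\delta(g),\delta(\psi)\in V$ and $\Pi\delta(g)=\Pi\delta(\psi\circ g)=0$.

Otherwise there are pairs $g_n,\psi_n$ violating \eqref{key} with $\delta(g_n)\to0$ and $\delta(\psi_n)\to0$. Then $h_n:=\|\delta(\psi_n)\|>0$, and we may assume that $\delta(\psi_n)/h_n\to x\in\Sigma$. By Lemma~\ref{Lcone}, $x\in W$. Since $g_n\to\id$,
\[
\frac{\delta(\psi_n\circ g_n)-\delta(g_n)}{h_n}
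=\frac{\big((\psi_n-\id)\circ g_n,(\lambda_\sigma(\psi_n))_\sigma\big)}{h_n}\to x.
\]
Thus $\Pi x=0$, so that $Lx\ge2$. But the failure of \eqref{key} gives $Lx\le1$, a contradiction.

\emph{Step 3: a normalization.} Give $\Sg$ the topology induced by $\delta$. The map $(e,g)\mapsto\Pi\delta((\exp e)\circ g)$ from $H\times\Sg$ to $H$ is continuous, together with its derivative in $e$. At $(0,\id)$ the map vanishes and this derivative is the identity of $H$. The implicit function theorem with a parameter gives a continuous function $g\mapsto e(g)\in H$, defined for $\delta(g)$ near $0$, such that $e(\id)=0$ and $\Pi\delta((\exp e(g))\circ g)=0$.

\emph{Step 4: a change of time.} The function $\delta(\varphi_{s,t})$ is continuous and vanishes for $s=t$. Finitely many evolution families can be concatenated. So, after dividing $[0,1]$ into short intervals, we may assume that $\delta(\varphi_{s,t})$ stays in as small a neighbourhood of $0$ as we wish. Put
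\[
k_t:=\exp e(\varphi_{0,t}),\qquad\psi_{s,t}:=k_t\circ\varphi_{s,t}\circ k_s^{-1},\qquad\nu(t):=L\delta(\psi_{0,t}).
\]
Then $(\psi_{s,t})$ is a continuous chain in $\Sg$ with $\Pi\delta(\psi_{0,t})=0$. By \eqref{key},
\[
\|\delta(\psi_{s,t})\|\le\nu(t)-\nu(s).
\]
Hence the continuous function $\nu$ is non-decreasing, and $\psi_{s,t}=\id$ if $\nu(s)=\nu(t)$. We can therefore take $\nu$ as the new time. Applying \eqref{growth} to $\psi_{u,t}-\id$ on the compact set $K:=\{\psi_{s,u}(z):s\le u\}$, we get
\[
|\psi_{s,t}(z)-\psi_{s,u}(z)|\le C_K\big(\nu(t)-\nu(u)\big).
\]
So we have an evolution family in $\Sg$ leading to $k_1\circ\varphi_{0,1}$. Follow it by the arc of a one-parameter group in $\Sg$ that leads to $k_1^{-1}$. If $H=\{0\}$, then $k_t=\id$ for all $t$, and only the time has been changed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Necessity follows from LPR2 and LPR3 by an affine change of time. For sufficiency, Lemma~\ref{Lfield} shows that $\mathcal M_\Sg$ satisfies LPR1 and LPR2. It also gives LPR3, once we know that each $\varphi\in\Sg$ is the end of an evolution family in $\Sg$.

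For finite $F$, this is Lemma~\ref{Lrect}. For infinite $F$, choose a three-point set $F_0\subset F$ and let $\Sg_0$ be the closure of $\Sg$ in $\U[F_0]$. The semigroup $\Sg_0$ contains no automorphism except $\id$. Apply Lemma~\ref{Lrect} in $\Sg_0$ to a continuous chain in $\Sg$ with end $\varphi$. The resulting evolution family consists of maps of that chain, so it lies in $\Sg$.
\end{proof}

\section{Proof of the main results}\label{Smain}

\subsection{Lemmas}
We say that $g$ \emph{fixes} a set $F\subset\UC$ if all points of $F$ are boundary fixed points of $g$, not necessarily regular. The first lemma is a form of Koebe's classical lemma on arcs.

\begin{lemma}\label{Lkoebe}
Let $\mathcal K\subset\U$ be compact and $\varepsilon>0$. There is $\eta>0$ such that $\diam A\le\varepsilon$ whenever $f\in\mathcal K$, $A\subset\D$ is path-connected and $\diam f(A)\le\eta$.
\end{lemma}

\begin{proof}
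Otherwise there are $f_n\to f\in\U$ and compact arcs $A_n$ of diameter greater than $\varepsilon$ such that $f_n(A_n)$ shrinks to a point $w$. For fixed $z\in\D$, the harmonic measure of $A_n$ at $z$ in $\D\setminus A_n$ is bounded below by a positive constant, see \cite{FRW}. The two-constants theorem gives $f_n(z)\to w$. So $f$ is constant, which is absurd.
\end{proof}

\begin{lemma}\label{Lrad}
Let $\varphi=f\circ g$ with $f,g\in\U$, and let $\sigma$ be a contact point of $\varphi$.
\begin{itemize}
\item[(a)] $\sigma$ is a contact point of $g$, and $f$ has the angular limit $\varphi(\sigma)$ at $g(\sigma)$.
\item[(b)] Let $f_n\to f$ and $g_n\to g$ in $\U$. If the maps $f_n\circ g_n$ have contact points at $\sigma$ and tend to $\varphi$ uniformly in $\D$, then $g_n(\sigma)\to g(\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R_r:=\{x\sigma:r\le x<1\}$. As $r\to1$, $\diam\varphi(R_r)\to0$, and hence $\diam g(R_r)\to0$ by Lemma~\ref{Lkoebe}. So $g$ has a radial limit at $\sigma$. This limit lies on $\UC$ because $\varphi(\sigma)$ does. Lindel\"of's theorem, applied to $g$ and to $f$, proves (a).

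For (b), apply Lemma~\ref{Lkoebe} to the compact family $\{f,f_1,f_2,\dots\}$. Given $\varepsilon>0$, for every $r$ close to $1$ we get $|g_n(\sigma)-g_n(r\sigma)|\le\varepsilon$ for all large $n$, and the same for $g$. Since $g_n(r\sigma)\to g(r\sigma)$, the claim follows.
\end{proof}

\begin{lemma}\label{Lint}
Let $\tau\in\D$ and let $\varphi\in\U_\tau$ fix a finite set $F\ne\emptyset$. Let $N:\U\to\R$ be continuous and $N(\id)<r<N(\varphi)$. Then $\varphi=f\circ g$, where $f,g\in\U_\tau$, $g$ fixes $F$, and $N(g)=r$.
\end{lemma}

\begin{proof}
After a conjugation, $\tau=0$. Number the points of $F$ counter-clockwise as $\sigma_1,\dots,\sigma_n$, with indices taken modulo $n$. Let $\Gamma$ be the union of the radii $[0,\sigma_j)$. We write the proof for $n\ge2$. For $n=1$ it works with $U_1:=\varphi(\D)$ and $\ell_1\equiv2\pi$, and Step~2 is then unnecessary.

\emph{Step 1: a cube of domains.} The set $\varphi(\Gamma)$ divides $\D$ into Jordan domains $\Omega_j$, where $\Omega_j$ is adjacent to the arc from $\sigma_j$ to $\sigma_{j+1}$. The sets $K_j:=\Omega_j\setminus\varphi(\D)$ are disjoint and relatively closed in $\D$, and their union is $\D\setminus\varphi(\D)$. Put $U_j:=\D\setminus K_j$. This set is connected, being the union of $\varphi(\D)$ and the $\Omega_k$ with $k\ne j$. Its complement in the sphere is connected, because any compact piece split off from it would also split off from the complement of $\varphi(\D)$. So $U_j$ is a simply connected domain.

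By Theorem~\ref{TA}, there is a non-decreasing family of simply connected domains $U_j(s)$, $0\le s\le1$, with $U_j(0)=U_j$ and $U_j(1)=\D$, which is continuous in the sense of kernel convergence with respect to $0$. For $a\in[0,1]^n$ put
\[
D_a:=\bigcap_jU_j(a_j).
\]
Then $D_a\supset\varphi(\D)$, and $D_a\cap\Omega_j=U_j(a_j)\cap\Omega_j$ depends on $a_j$ only. A point of $D_a\cap\Omega_j$ can be joined to $0$ in $U_j(a_j)$, and this path stays in $D_a$ until it first meets $\varphi(\Gamma)$. Hence $D_a$ is connected. Its complement is a union of connected sets containing $\UC$, so $D_a$ is simply connected.

Let $a^m\to a$. Each compact subset of $D_a$ lies in $D_{a^m}$ for large $m$. The kernel of any subsequence of $(D_{a^m})$ lies in every $U_j(a_j)$. Thus $D_{a^m}\to D_a$. By the kernel theorem, the conformal maps $f_a:\D\to D_a$ with $f_a(0)=0$ and $f_a'(0)>0$ depend continuously on $a$. So do the maps $h_a:=f_a^{-1}\circ\varphi$.

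By Lemma~\ref{Lrad}, the points $\xi_j(a):=h_a(\sigma_j)\in\UC$ exist, are continuous in $a$, and satisfy $f_a(\xi_j(a))=\sigma_j$. In particular they are distinct. They are in counter-clockwise order, since the arcs of $h_a(\Gamma)$ leave the origin in that order. Let $\ell_j(a)$ be the length of the open arc $L_j(a)$ from $\xi_j(a)$ to $\xi_{j+1}(a)$, and put
\[
g_a:=\sigma_1\overline{\xi_1(a)}\,h_a .
\]
Write $\mathbf0$ and $\mathbf1$ for the vertices $(0,\dots,0)$ and $(1,\dots,1)$. Then $g_{\mathbf0}=\id$, $g_{\mathbf1}=\varphi$ and $\ell_j(\mathbf0)=\ell_j(\mathbf1)$. The functions $u_j(a):=\ell_j(a)-\ell_j(\mathbf0)$ have sum zero, and $g_a$ fixes $F$ if they all vanish.

\emph{Step 2: signs on the faces.} Let $a\le b$ coordinatewise, with $a_j=b_j$. The set $f_a^{-1}(D_a\cap\Omega_j)$ is the Jordan domain cut off by $h_a(\Gamma)$ along $L_j(a)$, and similarly for $b$. Since $D_a\cap\Omega_j=D_b\cap\Omega_j$, the map $f_b^{-1}\circ f_a\in\U_0$ takes the first of these Jordan domains onto the second. By Carath\'eodory's theorem, it extends to a homeomorphism of $L_j(a)$ onto $L_j(b)$. Loewner's Lemma \cite[Hilfssatz~I]{Loewner} says that a self-map fixing $0$ cannot shorten an arc of $\UC$ which it maps continuously and injectively into $\UC$. Hence $\ell_j(a)\le\ell_j(b)$. Comparing with $\mathbf0$ and with $\mathbf1$, we obtain
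\begin{equation}\label{faces}
u_j(a)\ge0\ \text{ if }a_j=0,\qquad u_j(a)\le0\ \text{ if }a_j=1.
\end{equation}

\emph{Step 3: a fixed point.} Put $c(a):=r-N(g_a)$, so that $c(\mathbf0)>0>c(\mathbf1)$. Consider the continuous self-map of the cube whose $j$-th coordinate is the point of $[0,1]$ nearest to $a_j+u_j(a)+c(a)$. By Brouwer's theorem it has a fixed point $a$. At this point
\[
u_j+c\le0\ \text{ if }a_j<1,\qquad u_j+c\ge0\ \text{ if }a_j>0.
\]
Suppose that $c(a)>0$. Together with \eqref{faces}, these inequalities give $u_j\le0$ for all $j$, with strict inequality when $a_j<1$. Since $a\ne\mathbf1$, this contradicts $\sum u_j=0$. In the same way, $c(a)<0$ leads to $\sum u_j>0$. Hence $c(a)=0$. Again all $u_j\le0$, so they all vanish. Take $g:=g_a$, and let $f$ be $f_a$ precomposed with the appropriate rotation.
\end{proof}

\begin{lemma}\label{Lfact}
Let $\tau\in\overline\D$ and let $\varphi\in\U_\tau\setminus\{\id\}$ fix a non-empty set $F\subset\UC\setminus\{\tau\}$. Then $\varphi=f\circ g$, where $f,g\in\U_\tau\setminus\{\id\}$ both fix $F$.
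\end{lemma}

\begin{proof}
Put $N(g):=|g(0)|+|g'(0)-1|$, which vanishes only for $g=\id$. Fix $r$ with $0<r<\min\{1/2,N(\varphi)\}$. The set $\{g\in\U:N(g)=r\}$ is compact. By (P1) and (P5), so is
\[
Q:=\{(f,g)\in\U_\tau\times\U_\tau:f\circ g=\varphi,\ N(g)=r\}.
\]
For $\sigma\in F$, the set $Q_\sigma:=\{(f,g)\in Q:g(\sigma)=\sigma\}$ is closed by Lemma~\ref{Lrad}(b). Any pair in $\bigcap_{\sigma\in F}Q_\sigma$ has the required properties, because $f$ then fixes $F$ by Lemma~\ref{Lrad}(a). By compactness, it suffices to show that the intersection is non-empty when $F$ is finite. For $\tau\in\D$ this is Lemma~\ref{Lint}.

Let $F$ be finite and $\tau\in\UC$. Consider the semigroup $(\chi_\varepsilon)\subset\U_0[F]$ generated by
\[
G(z):=-z\Big(1+\sum_{\sigma\in F}\frac{\sigma+z}{\sigma-z}\Big)^{-1}.
\]
This function is holomorphic near $\overline\D$, vanishes on $F$, and satisfies $\Re(G(z)/z)<0$ on $\UC\setminus F$. Hence $\chi_\varepsilon\to\id$ uniformly on $\overline\D$ as $\varepsilon\to0$. For $\varepsilon>0$, the closure of $\chi_\varepsilon(\D)$ meets $\UC$ only in $F$, and $\chi_\varepsilon'(\sigma)>1$ on $F$.

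The map $\varphi_\varepsilon:=\chi_\varepsilon\circ\varphi$ therefore fixes $F$ and has no other boundary fixed points. Its angular derivatives on $F$ are infinite or greater than $1$, by (P2) and because $\tau\notin F$. So its Denjoy--Wolff point $\tau_\varepsilon$ lies in $\D$. For small $\varepsilon$, Lemma~\ref{Lint} gives $\varphi_\varepsilon=f_\varepsilon\circ g_\varepsilon$, where $f_\varepsilon,g_\varepsilon\in\U_{\tau_\varepsilon}$, $g_\varepsilon$ fixes $F$, and $N(g_\varepsilon)=r$.

Along some sequence $\varepsilon\to0$ we have $\tau_\varepsilon\to\tau^*\in\overline\D$ and $g_\varepsilon\to g\in\U$. By (P5), $f_\varepsilon\to f\in\U$ and $f\circ g=\varphi$. Passing to the limit in the inequality of (P1), we get $f,g\in\U_{\tau^*}$. Hence $\varphi\in\U_{\tau^*}$, that is, $\tau^*=\tau$. Finally, $\varphi_\varepsilon\to\varphi$ uniformly in $\D$, so $g$ fixes $F$ by Lemma~\ref{Lrad}(b).
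\end{proof}

For $g,h\in\U_\tau$, write $g\preceq h$ if $h=\psi\circ g$ for some $\psi\in\U_\tau$. By (P1) and (P5), this relation is closed.

\begin{lemma}\label{Lcomp}
Under the hypotheses of Lemma~\ref{Lfact}, the set
\[
P:=\{g\in\U_\tau:g\preceq\varphi,\ g\text{ fixes }F\}
\]
is compact.
\end{lemma}

\begin{proof}
By (P5) and Lemma~\ref{Lrad}(b), $P$ is closed in $\U$. Let $g_n\in P$ and $\varphi=f_n\circ g_n$ with $f_n\in\U_\tau$. We need a subsequence of $(g_n)$ converging in $\U$. For $\tau\in\D$ it exists, since $g_n(\tau)=\tau$ and $|g_n'(\tau)|\ge|\varphi'(\tau)|$.

For $\tau\in\UC$, pass to the upper half-plane with $\tau=\infty$. There (P1) reads $\Im g(z)\ge\Im z$. Put
\[
b_n:=\Re g_n(i),\qquad\tilde g_n:=g_n-b_n,\qquad\tilde f_n:=f_n(\cdot+b_n).
\]
The points $\tilde g_n(i)$ lie on the segment from $i$ to $i\Im\varphi(i)$, and $\tilde f_n(\tilde g_n(i))=\varphi(i)$. So, along a subsequence, $\tilde g_n$ and $\tilde f_n$ converge to self-maps $\tilde g$ and $\tilde f$ with $\tilde f\circ\tilde g=\varphi$. Both limits are non-constant, hence univalent, and they belong to $\U_\tau$.

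Take $\sigma\in F\subset\R$. By Lemma~\ref{Lrad}, $\sigma-b_n=\tilde g_n(\sigma)\to\tilde g(\sigma)$ and $\tilde f(\tilde g(\sigma))=\sigma$. Since $\tilde f(\infty)=\infty$, the point $\tilde g(\sigma)$ is finite. Thus $b_n$ converges, and so does $g_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
Let $F$ be the set of all boundary fixed points of $\varphi$ other than $\tau$. If $F=\emptyset$, then (i) follows from Theorem~\ref{TB}(c) for $\tau\in\UC$. For $\tau\in\D$ it follows from Theorem~\ref{TA}, after conjugating $\tau$ to $0$ and appending a family of rotations.

Let $F\ne\emptyset$ and let $P$ be as in Lemma~\ref{Lcomp}. Fix $z_0\in\D\setminus\{\tau\}$ and put $m(g):=-B_\tau(g(z_0))$. Suppose that $g,h\in P$ and $h=\psi\circ g$ with $\psi\in\U_\tau$. Then $\psi$ fixes $F$ by Lemma~\ref{Lrad}(a). By (P1), $m(g)<m(h)$ unless $\psi=\id$. So $\preceq$ is a closed partial order on $P$, with least element $\id$ and greatest element $\varphi$, and the continuous function $m$ is strictly increasing.

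By Zorn's lemma, choose a maximal totally ordered subset $Z\subset P$. Its closure is also totally ordered, so $Z$ is compact. Thus $m$ is a homeomorphism of $Z$ onto a compact subset of $[m(\id),m(\varphi)]$ containing both endpoints.

Suppose that this subset has a gap, with endpoints $m(g)<m(h)$. Write $h=\psi\circ g$. By Lemma~\ref{Lfact}, $\psi=\psi_2\circ\psi_1$, where $\psi_1,\psi_2\in\U_\tau\setminus\{\id\}$ fix $F$. Put $k:=\psi_1\circ g$. Lemma~\ref{Lrad}(a), applied to $h=\psi_2\circ k$, shows that each $\sigma\in F$ is a contact point of $k$. Applied to $k=\psi_1\circ g$, it gives $k(\sigma)=\psi_1(g(\sigma))=\sigma$. So $k\in P$ lies strictly between $g$ and $h$, contrary to the maximality of $Z$.

Hence $Z=\{g_t:0\le t\le1\}$, where $t\mapsto g_t$ is continuous and strictly increasing. Define $\varphi_{s,t}\in\U_\tau$ by $g_t=\varphi_{s,t}\circ g_s$. These maps fix $F$, and by (P5) they form a continuous chain with end $\varphi$. The statement on regular points follows from (P2) and the identity $\varphi=\varphi_{t,1}\circ\varphi_{s,t}\circ\varphi_{0,s}$. This proves (i).

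In (ii), the function $\lambda_\sigma(\varphi_{0,t})$ is continuous. It is strictly increasing, because $\varphi_{s,t}\ne\id$ for $s<t$ and $\sigma\ne\tau$. Change the time so that it becomes linear, and apply Theorem~\ref{TC}. \qed

\subsection{Proof of Theorem~\ref{T1}}
Both $\U[F]$ and, by (P1), $\U_\tau[F]$ are relatively closed subsemigroups of $\U[F]$. Let $\varphi\ne\id$ belong to one of them. The chain given by Theorem~\ref{T2}(i) keeps the Denjoy--Wolff point and all boundary regular fixed points of $\varphi$. So it lies in the same semigroup, and Theorem~\ref{T3} applies. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{C1}]
The non-zero elements of $\T\U_\tau$ are the functions $G=(\tau-z)(1-\overline\tau z)/q$ with $\Re q\ge0$ and $q\not\equiv0$. Let $\mu$ be the Herglotz measure of $q$. Then $\angle\lim_{z\to\sigma}(\sigma-z)q(z)=2\sigma\mu(\{\sigma\})$. By Theorem~\ref{TB}(a), $G\in\T\U_\tau[F]$ if and only if $\mu$ has an atom at every $\sigma\in F$, and then
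\begin{equation}\label{atom}
G'(\sigma)=\frac{|\sigma-\tau|^2}{2\mu(\{\sigma\})}.
\end{equation}

Let $q$ be as in the corollary. The bound $|q(z,t)|\ge\mu_t(\{\sigma\})(1-|z|)/2$ shows that the right-hand side of the equation is a Herglotz vector field. It belongs to $\mathcal M_{\U_\tau[F]}$, so $\varphi\in\U_\tau[F]$ by Lemma~\ref{Lfield}. Theorem~\ref{TB}(b) and \eqref{atom} give the formula for $\varphi'(\sigma)$. In particular, $\varphi\neq\id$.

Conversely, given $\varphi$, take the evolution family of Theorem~\ref{T2}(ii) for some $\sigma\in F$. Its field lies in $\mathcal M_{\U_\tau[F]}$ by Lemma~\ref{Lfield}. It is non-zero for a.e.\ $t\in[0,1]$, since $G'(\sigma,t)=\lambda_\sigma(\varphi)>0$. So it has the stated form.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The semigroup $\Sg$ in question is relatively closed in $\U[F]$, so Theorem~\ref{T3} applies. A continuous chain with end $\varphi\ne\id$ contains a map $\varphi_{0,t}\ne\id,\varphi$. Hence an irreducible element is not the end of a continuous chain in $\Sg$.

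Conversely, suppose there are no irreducible elements, and let $\varphi\in\Sg\setminus\{\id\}$. Let $P_\Sg$ be the set of $g\in\Sg$ such that $\varphi=f\circ g$ for some $f\in\Sg$. Order it as before, now requiring $\psi\in\Sg$. All factors of $\varphi$ satisfy $0\le\lambda_\sigma\le\lambda_\sigma(\varphi)$ for $\sigma\in F$. By \eqref{closed} and (P5), $P_\Sg$ is a closed subset of the compact set $P$, and its order is closed. Repeat the proof of Theorem~\ref{T2}(i), with the absence of irreducible elements in place of Lemma~\ref{Lfact}. This yields a continuous chain in $\Sg$ with end $\varphi$.
\end{proof}

\section{Three counterexamples}\label{Sex}

\subsection{Proof of Theorem~\ref{T4}(a)}
Denote the semigroup by $\Sg$. It is closed in $\U$. The homotopy $\varphi(rz)/r$, $0\le r\le1$, deforms it onto the interval $\{az:0<a\le1\}$, so it is contractible.

Let $T:=\log2$ and $\kappa(t):=\exp\big(4\pi i(1-e^{-t})\big)$. Let $(\varphi_{s,t})$ be the flow of $G(w,t):=-w(1+\kappa(t)w)/(1-\kappa(t)w)$. Write $\varphi_{0,t}(z)=e^{-t}(z+b(t)z^2+\dots)$. Then $b'(t)=-2e^{-t}\kappa(t)$, and hence
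\[
b(t)=\frac{i}{2\pi}\big(\kappa(t)-1\big).
\]
On $[0,T]$, this function vanishes only at the endpoints. In particular, $\varphi:=\varphi_{0,T}\in\Sg$.

A smooth driving function generates a slit \cite{MR}. Thus the domains $\varphi_{t,T}(\D)$ are the complements in $\D$ of the initial subarcs of a single slit. There are no other simply connected domains between $\varphi(\D)$ and $\D$. If $\varphi=f\circ g$ with $f,g\in\Sg$, it follows that $f=\varphi_{t,T}$ and $g=\varphi_{0,t}$ for some $t$. Then $b(t)=0$, so $t\in\{0,T\}$. Hence $\varphi$ is irreducible, and it is not the end of a continuous chain in $\Sg$. \qed

\subsection{Proof of Theorem~\ref{T4}(b)}
We construct uncountably many maps, each of which can be reached by essentially one vector field, and such that no two of these fields can be added.

For $\sigma\in\UC\setminus\{1\}$ and $0<x<1$, put $p_\sigma(x):=(1-x^2)/|\sigma-x|^2$ and $I(\sigma):=\int_0^1p_\sigma$. We have $p_\sigma(x)\le2/(1-x)$, and $I(\sigma)\to\infty$ as $\sigma\to1$. So we can choose inductively distinct points $\sigma_k\to1$ with $\Im\sigma_k>0$, and disjoint intervals $J_k\subset(0,1)$, such that
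\[
I(\sigma_k)\ge2^k,\qquad\int_{(0,1)\setminus J_k}u_k\le2^{-k},\qquad\text{where }u_k:=p_{\sigma_k}/I(\sigma_k).
\]
Let $F':=\{\sigma_k,\overline{\sigma_k}:k\ge1\}$ and $F:=F'\cup\{1\}$, and let $\Sg$ be the semigroup in the statement.

For an infinite set $A\subset\mathbb N$, let $m_A$ be the finite measure with mass $(\mathbf1_A(k)+2^{-k})/(2I(\sigma_k))$ at each of $\sigma_k$ and $\overline{\sigma_k}$. Put
\[
q_A(z):=\int\frac{\zeta+z}{\zeta-z}\,\di m_A(\zeta),\qquad V_A(z):=-\frac z{q_A(z)}.
\]
Then $V_A\in\T\U_0[F']$. On $(0,1)$, the function $q_A=\sum_k(\mathbf1_A(k)+2^{-k})u_k$ is positive, and it differs from $\sum_{k\in A}u_k\mathbf1_{J_k}$ by an integrable function. Therefore
\[
\int_0^1q_A=\infty,\qquad\int_0^1\min\{q_A,q_B\}<\infty\quad\text{if $A\cap B$ is finite}.
\]

If a generator $V$ is negative on $(0,1)$, the maps $\phi^V_t$, $t>0$, have radial limit $1$ at $1$ exactly when $\int^1\di x/|V(x)|$ diverges. A one-parameter semigroup in $\U_0$ has unrestricted limits at its boundary fixed points \cite{CDP1}. Hence $V_A\in\T\Sg$, whereas
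\begin{equation}\label{nonconvex}
aV_A+bV_B\notin\T\Sg\qquad\text{if $a,b>0$ and $A\cap B$ is finite}.
\end{equation}

Next, fix $A$ and write $m_\sigma:=m_A(\{\sigma\})$ and $M:=\sum m_\sigma$. Let $G=-z/q\in\T\U_0[F']$, and let $\mu$ be the Herglotz measure of $q$. The Cauchy--Schwarz inequality and \eqref{atom} give
\begin{equation}\label{CS}
-\Re G'(0)\le\frac1{\mu(\UC)}\le\frac1{M^2}\sum_{\sigma\in F'}\frac{m_\sigma^2}{\mu(\{\sigma\})}=\frac2{M^2}\sum_{\sigma\in F'}m_\sigma^2G'(\sigma).
\end{equation}
Equality holds throughout only if $G$ is a positive multiple of $V_A$. For related inequalities see \cite{AV,CDG}.

Suppose that a cone $\mathcal M$ satisfies LPR1--LPR3. Some $G_A\in\mathcal M$ has the flow map $\varphi_{s,t}=\phi_1^{V_A}$ for some $s<t$. By LPR2 and (P2), its evolution family lies in $\U_0[F']$ between the times $s$ and $t$. By Theorem~\ref{TB},
\[
-\int_s^t\Re G_A'(0,u)\,\di u=\frac1M,\qquad\int_s^tG_A'(\sigma,u)\,\di u=\frac1{2m_\sigma}.
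\]
Thus the two ends of \eqref{CS}, evaluated at $G_A(\cdot,u)$, have the same integral $1/M$ over $[s,t]$. So for a.e.\ $u\in[s,t]$, the function $G_A(\cdot,u)$ is a non-negative multiple of $V_A$. The multiple is positive on a set $E_A$ of positive measure.

Take an uncountable family of infinite subsets of $\mathbb N$ with pairwise finite intersections. For two distinct members $A,B$ of it, $E_A\cap E_B$ has positive measure. By \eqref{nonconvex}, the field $G_A+G_B\in\mathcal M$ violates LPR1. \qed

\subsection{Proof of Theorem~\ref{T4}(c)}
Let $\mathcal K$ be the compact family of maps $f\in\U_0$ with $f'(0)\in[1/2,1]$, and put $\varepsilon_k:=1/(10k)$. By Lemma~\ref{Lkoebe}, choose $\eta_k\in(0,\varepsilon_k)$ such that $\diam f(A)\le2\eta_k$ implies $\diam A\le\varepsilon_k$, for $f\in\mathcal K$ and path-connected $A$. Choose a decreasing sequence $h_k\in(0,\eta_k)$ such that
\begin{equation}\label{near}
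|f^{-1}(z)-z|\le\varepsilon_k\quad\text{for }|z|\le1-\eta_k
\end{equation}
whenever $f\in\mathcal K$ and $f(\D)\supset\{|z|<e^{-h_k}\}$. This is possible because such maps $f$ tend to $\id$ as the disk they cover expands to $\D$.

Let $\Theta:(0,h_1]\to\R$ be linear on each $[h_{k+1},h_k]$, with $\Theta(h_k)=-1/k$ for even $k$ and $\Theta(h_k)=2\pi+1/k$ for odd $k$. Put
\[
\gamma(h):=e^{-h+i\Theta(h)},\qquad D_h:=\D\setminus\gamma((0,h]),\qquad D_0:=\D.
\]
The domains $D_h$ are simply connected, and they are the only such domains between $D_{h_1}$ and $\D$. Let $f_h\in\mathcal K$ map $\D$ onto $D_h$.

Let $\rho$ be piecewise linear with $\rho(h_1)=1$ and $\rho(h_{k+1})=1/k$. Then $(1-\rho)|\Theta-\pi|<\pi$. So the curve $h\mapsto\exp\big(-h+i\rho(h)(\Theta(h)-\pi)\big)$ avoids $\gamma$, and it tends to $1$ as $h\to0$. Hence there is a conformal map $\varphi$ of $\D$ onto $D_{h_1}$ with $\varphi(0)=0$ and $\varphi(1)=1$. Put $\xi(h):=(f_h^{-1}\circ\varphi)(1)$ and $\zeta_k:=e^{i\Theta(h_k)}$. We claim that
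\begin{equation}\label{xi}
|\xi(h_k)-\zeta_k|\le3\varepsilon_k.
\end{equation}

Take $h'\in(h_{k+1},h_k)$ with $|\Theta(h')-\Theta(h_k)|=2\pi$. The open radial segment $C$ from $\gamma(h_k)$ to $\gamma(h')$ lies in $D_{h_k}$. Join it to the point $(1-\eta_k)\zeta_k$ by a small circular arc around the tip $\gamma(h_k)$ and a radial segment. This gives a path-connected subset of $D_{h_k}$ of diameter at most $2\eta_k$. By the choice of $\eta_k$ and by \eqref{near}, $f_{h_k}^{-1}(C)$ lies in the closed disk $\Delta$ with centre $\zeta_k$ and radius $3\varepsilon_k$.

The closed curve $J:=C\cup\gamma([h',h_k])$ lies in $\D$ and winds once around $0$. The connected set $f_{h_k}(\D\setminus\Delta)$ contains $0$ and avoids $J$, so it is relatively compact in $\D$. Since $\varphi(x)\to1$ as $x\to1$, we have $f_{h_k}^{-1}(\varphi(x))\in\Delta$ for $x$ near $1$. This proves \eqref{xi}. As $|\zeta_k-\zeta_{k+1}|\ge3/(\pi k)$, it follows that
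\[
\sum_k|\xi(h_k)-\xi(h_{k+1})|=\infty.
\]

Suppose that $\varphi$ is the end of an evolution family fixing $0$ and $1$. Then $\varphi_{t,1}(\D)=D_{h(t)}$ for a non-increasing function $h(t)$. This function takes every value in $[0,h_1]$, because $|\varphi_{t,1}'(0)|$ is continuous in $t$ and $f_h'(0)$ is strictly monotone in $h$. The condition $\varphi_{0,t}(1)=1$ forces
\[
\varphi_{0,t}=\overline{\xi(h(t))}\;f_{h(t)}^{-1}\circ\varphi.
\]
So $\varphi_{0,t}'(0)/|\varphi_{0,t}'(0)|$ has infinite variation on $[0,1]$. But $\varphi_{0,t}'(0)$ is absolutely continuous and never zero, a contradiction. \qed

\section{An open problem}\label{Sopen}

Theorem~\ref{T3} does not apply to the semigroups of maps that are merely continuous at prescribed boundary fixed points, because they need not be closed. Our counterexample for them uses infinitely many fixed points, and we have not been able to decide the finite case.

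\medskip
\noindent\textbf{Open problem.} \emph{Let $F\subset\UC$ be finite and non-empty. Does the semigroup of all $\varphi\in\U_0$ with $\lim_{z\to\sigma}\varphi(z)=\sigma$ for every $\sigma\in F$ admit Loewner-type parametric representation?}

\end{document}
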